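\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{subtheorem}[subsubsection]{Theorem}
\newtheorem{subproposition}[subsubsection]{Proposition}
\newtheorem{sublemma}[subsubsection]{Lemma}
\newtheorem{subdefinition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{subremark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
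\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mass}{mass}

\title{Ordinary primes of Hilbert modular forms in Chebotarev classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a Hilbert newform of parallel weight $2$, not of CM type, that comes from an
abelian variety, as it always does over a field of odd degree. We prove that each partial
Hasse invariant of $f$ is nonzero for at least half of the primes in every Chebotarev class.
Consequently the ordinary primes of $f$ have positive lower density as soon as one Galois
element has at most two orbits on the embeddings of the Frobenius field. Earlier criteria
needed the orbits to have equal size.

We also halve Suh's slope bound for the failure of ordinariness, when the slope is at most
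$1/2$, and obtain ordinariness at primes of arbitrary residue degree. The proof uses Baker's
method. The ordinariness conjecture for an arbitrary Hecke field remains open.
\end{abstract}

\maketitle

\section{Introduction}

A prime of good reduction for a motive over a number field is called \emph{ordinary} if the
Newton polygon of Frobenius at that prime equals the Hodge polygon. The basic question about
such primes goes back to Serre.

\begin{conjecture}\label{conj}
Every motive over a number field has infinitely many ordinary primes.
\end{conjecture}

Among abelian varieties, the known cases include those of CM type, those of dimension at most
$2$ (Ogus \cite{ogus}, Sawin \cite{sawin}) and some further ones with extra endomorphisms
(Fit\'e \cite{fite}). The motive of Ramanujan's $\Delta$ has just been treated by Wang, Yi and
Zhang \cite{wyz}.

This article concerns a Hilbert newform $f$ of parallel weight $2$ over a totally real field $F$
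of degree $d$. Let $K_f$ be the field generated by its Hecke eigenvalues $a_\fp$, let
$k_f=[K_f:\Q]$, and let $K_f^\circ\subseteq K_f$ be the Frobenius field (\S\ref{sec-notation}).
For a prime $\fp$ of $F$ over $p$, let $k(\fp)$ be the sum of the residue degrees of the primes
$\wp\mid p$ of $K_f$ that contain $a_\fp$. Then $\fp$ is \emph{ordinary for $f$} if $k(\fp)=0$.
Suh \cite{suh} attaches to $f$ a motive $M(f)$ over $\Q$ in the intersection cohomology of a
Hilbert modular variety. It is ordinary at $p$ exactly when every $\fp\mid p$ is ordinary for
$f$. As in \cite{suh}, a set of primes is \emph{abundant} if its lower natural density is
positive, and the \emph{slope} of a number field $K$ over $F$ is
$$
\sigma_F(K)=1-\lambda/[K:\Q],
$$
where $\lambda$ is the greatest length of an orbit of an element of $\Gal(\oQ/F)$ on
$\Hom(K,\oQ)$.

Forms of CM type are settled in \cite{suh}. For the others, \cite[Th.~4.1.1]{suh} gives an
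abundant set of primes with $k(\fp)\le k_f\cdot\min\{1/2,\sigma\}$. Here $\sigma$ is the slope
of $K_f$ or of $K_f^\circ$ over a certain extension of $F$, and it is at least
$\sigma_F(K_f^\circ)$. The same theorem yields ordinary primes if $[K_f^\circ:\Q]\le2$, if a
suitable Galois element has one orbit, or, under a Sato--Tate hypothesis, if it has two orbits
of equal size. Wang and Zhang \cite{wz} removed that hypothesis. All these results rest on the
smallness of the norm of $a_\fp$, which for most $\fp$ of degree $1$ rules out a divisor
$\wp\mid p$ of degree at least $k_f/2$. The size of $a_\fp$ cannot rule out a divisor of smaller
degree, and it rules out none when $\fp$ has degree $3$ or more.

We show that a transcendence argument controls any one prescribed $\wp$, however small its
degree. It requires an abelian variety attached to $f$ (condition (A) in
\S\ref{sec-notation}). One exists if $d$ is odd, in particular if $F=\Q$, and also if $f$ is
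discrete series at a finite prime. The Main Theorem \ref{thm-main} asserts that \emph{every
partial Hasse invariant of this variety is nonzero for at least half of the primes in every
Chebotarev class}. Some of its consequences are as follows.

\begin{theorem*}
Suppose that $f$ is not of CM type and satisfies \textup{(A)}.
\begin{enumerate}
\item[(a)] If some element of $\Gal(\oQ/F)$ has at most two orbits on $\Hom(K_f^\circ,\oQ)$,
of any sizes, then $f$ has an abundant set of ordinary primes.
\item[(b)] If $\sigma_F(K_f^\circ)\le1/2$, then
$k(\fp)\le\frac12\,k_f\,\sigma_F(K_f^\circ)$ for an abundant set of $\fp$.
\item[(c)] Suppose that the Galois closures of $F$ and $K_f$ are linearly disjoint, and that the
Galois group of the former contains a $d$-cycle or a $(d-1)$-cycle. Then for an abundant set of
rational primes $p$, some embedding $K_f\to\Q_p$ makes $a_\fp$ a unit for \emph{all} $\fp\mid p$.
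\item[(d)] Suppose that $F=K_f$ is cyclic over $\Q$ with generator $g$, and that
$a_{g\fp}=g^m(a_\fp)$ for almost all $\fp$, where $m-1$ is prime to $d$. Then $M(f)$ has an
abundant set of ordinary primes.
\end{enumerate}
\end{theorem*}

For $F=\Q$, part (a) proves Conjecture \ref{conj} for $M(f)$ whenever some unramified prime has
at most two prime factors in $K_f^\circ$. For $d>1$ and two unequal orbits, it gives one
ordinary $\fp$ above $p$, not all of them at once. The densities improve too. If $F=\Q$ and
$K_f^\circ$ has Galois group $S_k$, the earlier arguments account for a proportion of about
$1/k$ of the primes, and we obtain about $(\log k)/2k$. We do not prove Conjecture \ref{conj} for
every $f$; the obstruction is described in \S\ref{sec-limit}.

Deducing information on $p$-th powers of derivations from transcendence arguments is an idea of
the Chudnovskys \cite{chud}. Bost \cite[Th.~2.3]{bost} proved in this way that a subspace of the
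Lie algebra of a commutative algebraic group is algebraic if it is closed under $p$-th powers
modulo almost all primes. Herblot \cite{herblot} and Tang \cite{tang} gave versions involving
densities of primes. We need to isolate a single matrix entry of the $p$-th power map. To do so
we borrow two devices from the theory of linear forms in logarithms: one direction in a
hyperplane is differentiated more often than the others (Philippon and Waldschmidt \cite{pw}),
and the linear form is adjoined as a new coordinate (Hirata-Kohno \cite{hirata}).

\medskip
\noindent\textbf{Plan.} Section \ref{sec-entries} contains the transcendence argument, for an
arbitrary abelian variety. In Section \ref{sec-prep} we recall what the geometry of numbers
gives, and express ordinariness through partial Hasse invariants. In Section \ref{sec-main} we
prove the Main Theorem. The main point there is that a condition on Frobenius and the
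nonvanishing of a partial Hasse invariant together amount to the nonvanishing of one matrix
entry, for a power of the abelian variety. Section \ref{sec-examples} gives examples.

\section{Entries of Hasse--Witt matrices}\label{sec-entries}

\subsection{Mass}\label{sec-mass}

The letter $p$ always denotes the residue characteristic of the prime under discussion, and
`almost all' means `all but finitely many'. We measure sets of primes in a way that does not
neglect those of higher degree.

\begin{subdefinition}
For a set $\Sigma$ of primes of a number field, an integer $J\ge2$ and a real $x$, put
$$
s(\Sigma;J,x)=\frac1{\log J}\sum_{\substack{\fP\in\Sigma\\ x/J<p\le x}}\frac{\log\N\fP}{p},
\qquad
\mass(\Sigma)=\liminf_{J\to\infty}\ \liminf_{x\to\infty}\ s(\Sigma;J,x).
$$
\end{subdefinition}

Mass is superadditive on disjoint unions. It is unchanged by removing a \emph{negligible} set,
by which we mean one with $s(\Sigma;J,x)\to0$ as $x\to\infty$, for each $J$. The primes lying
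over a set of rational primes of natural density $0$ form a negligible set.

Suppose that $\Sigma$ consists of primes of degree $1$. If $\mass(\Sigma)>0$, then for a
suitable $J$ and all large $x$ there are $\gg x/\log x$ members of $\Sigma$ with norm in
$(x/J,x]$. Thus $\Sigma$ is abundant. Adding up consecutive intervals and summing by parts shows
also that the lower Dirichlet density of $\Sigma$ is at least $\mass(\Sigma)$.

Let $B$ be an abelian variety of dimension $n\ge1$ over a number field $L\subset\oQ$. Call
$\omega\in H^0(B,\Omega^1)$ \emph{nondegenerate} if its restriction to every nonzero abelian
subvariety of $B_{\oQ}$ is nonzero. We regard $\partial\in\Lie B$ as an invariant derivation.
Modulo almost every prime $\fP$ of $L$, its $p$-th power is again one, and $\omega(\partial^p)$
is an element of the residue field.

\begin{subtheorem}\label{thm-entry}
Let $\omega$ be nondegenerate, let $\partial\ne0$, and let $S$ be the set of primes $\fP$ of $L$
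with $\omega(\partial^p)\not\equiv0\pmod\fP$. Then
$$
\mass(S)\ge\frac{[L:\Q]}{2n}.
$$
\end{subtheorem}

The proof occupies the rest of the section.

\subsection{A multiplicity estimate}

Extend $\partial_1=\partial$ to a basis $\partial_1,\dots,\partial_n$ of $\Lie B$, with
coordinates $z=(z_1,\dots,z_n)$. The exponential identifies the completion of $\cO_{B,0}$ with
$L[[z]]$, and $\omega=dZ$ for a linear form $Z=Z(z)$. Embed $B$ in a projective space, with
hyperplane bundle $\mathcal H$, so that $0=(1:0:\dots:0)$. Let $u=(u_1,u_2,\dots)$ be the affine
coordinates around $0$.

Let $V(D,J)$ be the space of rational functions on $B\times\mathbb A^1$ given by polynomials of
degree $\le D$ in $u$ and of degree $\le J$ in the coordinate $y$ of $\mathbb A^1$. For
$\Phi\in V(D,J)$ put
$$
\widehat\Phi(z)=\Phi(\exp z,Z(z)).
$$
Given an integer $C\ge1$, define for $\nu\in\Z_{\ge0}^n$
$$
|\nu|=\nu_1+\dots+\nu_n,\qquad w(\nu)=\nu_1+C(\nu_2+\dots+\nu_n).
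$$
We write $\ord_w$ for the least weight $w(\nu)$ of a monomial occurring in a power series. The
sum of the terms of that weight is the \emph{initial form} of the series.

We first recall a standard form of B\'ezout's inequality.

\begin{sublemma}\label{lem-bezout}
Let $X$ be a smooth projective variety, $\cM$ a globally generated line bundle, and $I\neq0$ the
ideal sheaf generated by some sections of $\cM$. If $Y$ is an irreducible component of the zero
set of $I$, of dimension $m$, then
$$
\operatorname{length}(\cO_{X,Y}/I)\cdot(\cM^m\cdot Y)\le(\cM^{\dim X}).
$$
\end{sublemma}

\begin{proof}
Let $r=\dim X-m$. On the blow-up of $I$, let $E$ be the exceptional divisor and $M$ the pullback
of $\cM$. Both $M$ and $M-E$ are nef. Let $E'$ be the part of the cycle $E$ that dominates $Y$.
Then
$$
M^{m+r}\ge M^{m+1}(M-E)^{r-1}\ge M^m(M-E)^{r-1}E\ge M^m(M-E)^{r-1}E'=M^m(-E)^{r-1}E'.
$$
The last number is $(\cM^m\cdot Y)$ times the Samuel multiplicity of $I$ in $\cO_{X,Y}$
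\cite[\S4.3]{fulton}. In a regular local ring, the multiplicity of an ideal is at least its
colength.
\end{proof}

The next argument follows the pattern of Philippon \cite{philippon} and W\"ustholz
\cite{wustholz}.

\begin{subproposition}\label{prop-zero}
There is a constant $c_1\ge1$, depending only on the embedded variety $B$, such that for all
integers $1\le C\le J\le D$ and every nonzero $\Phi\in V(D,J)$,
$$
\ord_w\widehat\Phi\le c_1T,\qquad\text{where }T=D\,(C^{n-1}J)^{1/n}.
$$
\end{subproposition}

\begin{proof}
We work over $\oQ$; implied constants depend only on the embedded variety $B$. The commuting
vector fields $\Delta_i=\partial_i+\omega(\partial_i)\,\partial/\partial y$ on
$B\times\mathbb A^1$ span the kernel of $dy-\omega$. The derivatives of $\widehat\Phi$ at $0$ are
the values of the $\Delta^\nu\Phi$ at the origin.

Near $(0,0)\in B\times B$, write $u_j(b+b')=A_j(b,b')/A_0(b,b')$. Here the $A_j$ are polynomials
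in $u(b)$ and $u(b')$, of degree $\le a$ say, with $a\ge1$ and $A_0(0,0)\ne0$. Let $U$ be the
affine neighbourhood of $0$ on which $u$ is regular and $A_0(b,0)\ne0$. For $t\ge0$, let $I_t$ be
the ideal of $\cO(U\times\mathbb A^1)$ generated by the $\Delta^\nu\Phi$ with $w(\nu)\le t$. By
the Leibniz rule, $\Delta^\mu I_t\subseteq I_{t+w(\mu)}$, and $I_t$ is also generated by the
functions
$$
\frac{\partial^\nu}{\partial z^\nu}
\Bigl[A_0(b,\exp z)^D\,\Phi\bigl(b+\exp z,\,y+Z(z)\bigr)\Bigr]_{z=0},\qquad w(\nu)\le t.
$$
These lie in $V(aD,J)$. They are therefore sections of
$\cM=\mathcal H^{aD}\boxtimes\cO(J)$ on $X=B\times\mathbb P^1$.

Suppose that $\ord_w\widehat\Phi>(n+1)t$, the value $\infty$ being allowed. It suffices to show
that $t\ll T$. The zero sets of $I_0,I_t,\dots,I_{(n+1)t}$ contain the origin, and their
dimensions there are $n+2$ nonincreasing integers in $[0,n]$. Hence, for some $j$, a component
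$Y$ of the zero set of $I=I_{jt}$ passes through the origin and lies in the zero set of
$I_{(j+1)t}$. In particular,
\begin{equation}\label{eq-vanish}
\Delta^\nu I\ \text{ vanishes on }Y\text{ whenever }w(\nu)\le t.
\end{equation}
Let $m=\dim Y$, let $\overline Y$ be the closure of $Y$ in $X$, and let $l$ be the length of
$\cO_{X,Y}/I$. Lemma \ref{lem-bezout} gives
\begin{equation}\label{eq-bezout}
l\cdot(\cM^m\cdot\overline Y)\ll D^nJ.
\end{equation}

If $m=0$, the functionals $g\mapsto\Delta^\nu g(0)$ with $w(\nu)\le t$ are linearly independent
and kill $I$. So $l\ge t^n/(n!\,C^{n-1})$, and \eqref{eq-bezout} gives $t\ll T$.

Let $m\ge1$. We claim that $dy-\omega$ is not identically zero on the smooth locus of $Y$.
Otherwise, take an irreducible curve in $Y$ meeting that locus, and let $\Gamma$ be its smooth
projective model. On $\Gamma$ the form $dy=\omega$ is regular, so $y$ is constant. Then
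$\Gamma\to B$ is nonconstant and $\omega$ pulls back to $0$. It follows that $\omega$ vanishes on
the image of the Jacobian of $\Gamma$, contrary to nondegeneracy.

By the claim, the $\Delta_i$ span the normal space of $Y$ at its generic point. Put $r=n+1-m$.
We can choose $r$ of the $\Delta_i$, and generators of the maximal ideal $\fm$ of $\cO_{X,Y}$
that are dual to them modulo $\fm$. Every element of $\fm^e\setminus\fm^{e+1}$ therefore has a
derivative $\Delta^\nu$ with $|\nu|=e$ that is a unit. Since $w(\nu)\le C|\nu|$,
\eqref{eq-vanish} forces $I\subseteq\fm^{\lfloor t/C\rfloor+1}$, whence $l\ge(t/C)^r/r!$.

Finally, $(\cM^m\cdot\overline Y)\ge D^{m-1}J$. Indeed, if $\overline Y$ is generically finite
over its image in $B$, this number is at least $D^m$; if not, $\overline Y$ is the product of
that image with $\mathbb P^1$. So \eqref{eq-bezout} gives $(t/C)^r\ll D^r$, and
$t\ll CD\le T$.
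\end{proof}

\subsection{Denominators}\label{sec-denom}

Fix $C$, and choose $x_1,\dots,x_n\in\cO_{B,0}$ such that $x_i-z_i$ has only terms of degree
$\ge C+1$. Then $L[[x]]=L[[z]]$. As $x_i-z_i$ has greater weight than $z_i$, \emph{the initial
form of a series is the same polynomial whether it is computed in $x$ or in $z$}.

Write $\omega=\sum f_i\,dx_i$. The $u_j$ and the $f_i$ are algebraic power series in $x$. By
Eisenstein's theorem there is an integer $N\ge1$ such that all the $u_j(Nx)$ and $Nf_i(Nx)$ have
coefficients in $\cO_L$. We replace $x,z,\partial_i$ by $x/N,z/N,N\partial_i$. This does not
affect $\ord_w$, and it changes $S$ by a finite set at most. We now have
\begin{equation}\label{eq-integral}
u_j\in\cO_L[[x]],\qquad Z=\sum_{\mu\ne0}Z_\mu x^\mu,\qquad
\mu_iZ_\mu\in\cO_L\ \text{ for all }i.
\end{equation}
Normalise the valuation $v_\fP$ by $v_\fP(p)=1$.

\begin{sublemma}\label{lem-denom}
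Let $\beta$ be the coefficient of $x^\nu$, with $\nu\ne0$, in an element of
$\sum_{j=0}^J\cO_L[[x]]\,Z^j$.
\begin{enumerate}
\item[(1)] For every $\fP$, we have $-v_\fP(\beta)\le J\lfloor\log|\nu|/\log p\rfloor$ and
$-v_\fP(\beta)\le|\nu|/p$.
\item[(2)] For $\fP\notin S$, apart from a finite set independent of $J$, $\nu$ and $\beta$, we
have $-v_\fP(\beta)\le w(\nu)/(Cp)$.
\end{enumerate}
\end{sublemma}

\begin{proof}
The number $\beta$ is an $\cO_L$-linear combination of products of at most $J$ coefficients
$Z_\mu$, whose indices add up to at most $\nu$ in each component. By \eqref{eq-integral},
$$
-v_\fP(Z_\mu)\le v_p(\mu_i)\le\mu_i/p\qquad\text{whenever }\mu_i\ne0.
$$
This proves (1). For (2) it suffices to show that $-v_\fP(Z_\mu)\le w(\mu)/(Cp)$, and the same
inequality does so if $\mu_i\neq0$ for some $i\ge2$.

There remain the indices $\mu=(m,0,\dots,0)$. Restrict $\omega$ to the axis $x=(t,0,\dots,0)$,
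where it becomes $\sum_{m\ge1}b_mt^{m-1}dt$ with $b_m=mZ_\mu\in\cO_L$. We may assume that
$p>2C$, that $\fP$ is unramified and of good reduction, and that the $\partial_i$ and the $x_i$
reduce to a basis and to a system of local coordinates. Modulo $\fP$, the Cartier operator
$\mathcal C$ satisfies
$$
\bigl((\mathcal C\omega)(\partial)\bigr)^p
=\omega(\partial^p)-\partial^{p-1}(\omega(\partial))=\omega(\partial^p);
$$
see \cite[\S7.1]{katz}. So for $\fP\notin S$, the invariant form $\mathcal C\omega$ is a linear
combination of the reductions of $dz_2,\dots,dz_n$. On the axis, each of these is divisible by
$t^C$, while $\mathcal C\omega$ restricts to $\sum_m b_{pm}^{1/p}\,t^{m-1}dt$. Hence
$b_p,b_{2p},\dots,b_{Cp}\in\fP$, and $b_m/m$ is integral at $\fP$ for all $m\le Cp$.

For $m>Cp$ we have $v_p(m)\le m/(Cp)$. This is clear if $v_p(m)\le1$. If $e=v_p(m)\ge2$, then
$m/(Cp)\ge p^{e-1}/C\ge2^{e-1}\ge e$.
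\end{proof}

\subsection{Proof of Theorem \ref{thm-entry}}

We choose the parameters in the following order: a small real $\eta\in(0,1/2)$; the integer
$C=\lceil c_1/\eta^2\rceil$ and the coordinates of \S\ref{sec-denom}; an integer $J\ge C$; and an
integer $D$, large in terms of all of these. Put $T=D(C^{n-1}J)^{1/n}$. The constants $c_i$ do
not depend on $\eta$, $J$ or $D$. The constants in $O(\cdot)$ may depend on $\eta$, but not on
$J$ or $D$.

For $|\nu|\le c_1T$, only the primes in $(T/J,T]$ matter in Lemma \ref{lem-denom}(1). Indeed,
those above $c_1T$ contribute nothing, and the estimates of Chebyshev and Mertens give
\begin{equation}\label{eq-ranges}
\sum_{p\le T/J}J\log(c_1T)+\sum_{T<p\le c_1T}\frac{c_1T\log p}{p}=O(T),
\qquad
\sum_{T/J<p\le T}\frac{\log p}p=\log J+O(1).
\end{equation}

\medskip
\noindent\emph{The auxiliary function.} Choose $n$ of the $u_j$ that are algebraically
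independent. Multiply the monomials of degree $\le D$ in them by $1,y,\dots,y^J$. This gives at
least $D^nJ/n!$ linearly independent elements of $V(D,J)$. We seek a nonzero $\Z$-linear
combination $\Phi$ of them such that the coefficient of $x^\nu$ in $\widehat\Phi$ vanishes
whenever
\begin{equation}\label{eq-box}
\nu_1<\eta T\qquad\text{and}\qquad\nu_2+\dots+\nu_n\le c_1T/C.
\end{equation}
The number of these linear equations over $L$ is at most
$$
(\eta T+1)(c_1T/C+1)^{n-1}\le c_2\,\eta\,D^nJ.
$$
In \eqref{eq-box} we have $|\nu|\le2\eta T$. By Lemma \ref{lem-denom}(1) and \eqref{eq-ranges},
the coefficients of the equations have a common denominator of logarithm at most
$2\eta T\log J+O(T)$. Their conjugates are at most $\exp O(T)$ in absolute value, by Cauchy's
inequality on a fixed polydisc in $x$ on which $|u_j|\le1$ and $|Z|\le1$. For small $\eta$, the
exponent in Siegel's lemma is at most $c_3\eta$. We obtain $\Phi\ne0$ with integer coefficients
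of absolute value at most $H$, where
\begin{equation}\label{eq-height}
\log H\le c_4\,\eta^2\,T\log J+O(T).
\end{equation}

Let $\beta x^\nu$ be a nonzero term of the initial form of $\widehat\Phi$. Proposition
\ref{prop-zero} gives $w(\nu)\le c_1T$. So $\nu$ satisfies the second condition in
\eqref{eq-box}, and must violate the first. Thus
\begin{equation}\label{eq-nu}
\eta T\le|\nu|\le c_1T,\qquad w(\nu)/C\le\eta^2T.
\end{equation}

\medskip
\noindent\emph{Archimedean places.} Fix an embedding $L\to\C$. Then
$u_j(\exp z)=\theta_j(z)/\theta_0(z)$, for entire theta functions satisfying $\theta_0(0)=1$ and
$\log|\theta_j(z)|\le O(1+\|z\|^2)$. The function $\theta_0^D\widehat\Phi$ is entire and has the
same initial form as $\widehat\Phi$. Its coefficient of $z^\nu$ is therefore $\beta$. Apply
Cauchy's inequality on the polydisc of radius $R=J^{1/(2n)}$. Since $DR^2\le T$, and
$J\log J\le T$ for large $D$, we get
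\begin{equation}\label{eq-arch}
\log|\beta|\le-\frac{|\nu|}{2n}\log J+\log H+O(T).
\end{equation}

\medskip
\noindent\emph{Finite places.} For $T/J<p\le T$, use part (1) of Lemma \ref{lem-denom} if
$\fP\in S$, and part (2) otherwise. The exceptional primes of part (2) are below this range when
$D$ is large. With \eqref{eq-ranges} and \eqref{eq-nu}, this gives
\begin{equation}\label{eq-finite}
-\sum_\fP\frac{[L_\fP:\Q_p]}{[L:\Q]}\,v_\fP(\beta)\log p
\le|\nu|\,\frac{s(S;J,T)}{[L:\Q]}\log J+\eta^2T\log J+O(T).
\end{equation}

\medskip
\noindent\emph{Conclusion.} By the product formula, the right hand sides of \eqref{eq-arch} and
\eqref{eq-finite} have a nonnegative sum. Insert \eqref{eq-height} and divide by
$|\nu|\log J\ge\eta T\log J$:
$$
\frac{s(S;J,T)}{[L:\Q]}\ge\frac1{2n}-(c_4+1)\eta-O\Bigl(\frac1{\log J}\Bigr).
$$
For fixed $\eta$ and $J$, the numbers $T$ form an arithmetic progression. Moving $x$ by a
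bounded amount changes $s(S;J,x)$ by $o(1)$, so the same bound holds for the lower limit over all
real $x$. Now let $J\to\infty$, and then $\eta\to0$. \qed

\section{Preparation}\label{sec-prep}

\subsection{Notation}\label{sec-notation}

Let $F\subset\oQ$ be totally real of degree $d$, and let $f$ be a normalised cuspidal Hilbert
newform over $F$ of parallel weight $2$ and character $\varepsilon$. Fix a prime number $\ell$.
Each embedding $K_f\to\oQ_\ell$ gives a semisimple representation
$\Gal(\oQ/F)\to GL_2(\oQ_\ell)$ in which, for almost all $\fp$, Frobenius has characteristic
polynomial
\begin{equation}\label{eq-hecke}
X^2-a_\fp X+\varepsilon(\fp)\N\fp;
\end{equation}
see \cite{carayol, taylor}. All the conjugates of $a_\fp$ have absolute value at most
$2\sqrt{\N\fp}$ \cite{blasius}. We assume throughout that $f$ is not of CM type. This means that
the Zariski closure of the image of each of these representations contains $SL_2$
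\cite[\S3.1]{suh}.

Let $K_f^\circ$ be the field generated by the numbers $b_\fp=a_\fp^2/\varepsilon(\fp)$, for
$\fp$ prime to the level, and let $k_f^\circ$ be its degree. This is the smallest Frobenius field
of \cite[\S3.2]{suh}. Indeed, two embeddings of $K_f$ agree on either field precisely when the
corresponding representations are isomorphic on an open subgroup.

The condition mentioned in the introduction is the following.
\begin{enumerate}
\item[(A)] There is an abelian variety $A/F$ of dimension $k_f$, with an action of $\cO_{K_f}$
over $F$, such that \eqref{eq-hecke} is the characteristic polynomial of Frobenius on the
$K_f\otimes\Q_\ell$-module $V_\ell A$ for almost all $\fp$.
\end{enumerate}
If $d$ is odd, or $f$ is discrete series at a finite prime, then $A$ is found, up to isogeny, in
the Jacobian of a modular or Shimura curve; see \cite{carayol} and \cite[\S3.2]{yzz}.

Let $L\subset\oQ$ be any finite Galois extension of $\Q$ containing the conjugates of $F$ and
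$K_f$. Put
$$
G=\Gal(L/\Q),\qquad\mathcal X=\Hom(F,L)\times\Hom(K_f,L).
$$
For $\gamma\in G$, let $P_\gamma$ be the set of unramified primes $\fP$ of $L$ such that
$\gamma(a)\equiv a^p\pmod\fP$ for all $a\in\cO_L$. Let $z_\gamma$ be the order of the centraliser
of $\gamma$. The rational primes below $P_\gamma$ have density $1/z_\gamma$, and the members of
$P_\gamma$ above each of them have total degree $z_\gamma$. Hence
\begin{equation}\label{eq-cheb}
\lim_{x\to\infty}s(P_\gamma;J,x)=1.
\end{equation}
The mass of a subset of $P_\gamma$ is thus a lower relative density.

A prime $\fP\in P_\gamma$ and a pair $(\tau,\iota)\in\mathcal X$ determine primes
$\fp=\tau^{-1}\fP$ of $F$ and $\wp=\iota^{-1}\fP$ of $K_f$. Their degrees are the lengths of the
$\gamma$-orbits of $\tau$ and of $\iota$. We have
\begin{equation}\label{eq-k}
k(\fp)=\#\{\iota:\iota(a_\fp)\in\fP\}
=\frac{k_f}{k_f^\circ}\cdot\#\{\iota^\circ\in\Hom(K_f^\circ,L):\iota^\circ(b_\fp)\in\fP\},
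\end{equation}
and both sets are stable under $\gamma$.

\subsection{Newton polygons}\label{sec-newton}

Over $\oQ_\ell$, the realisation of $M(f)$ is the sum of the tensor inductions to $\Q$ of the
$k_f$ representations above; see \cite{bl} and \cite[\S4.1]{suh}. Let $\fP$ lie over a large
prime $p$, and raise a Frobenius element to a power that fixes $L$. One finds that the summand
indexed by $\iota$ has as slopes the $2^d$ sums
$$
\sum_{\tau\in\Hom(F,L)}t_\tau,\qquad t_\tau\in\{s_{\tau,\iota},\,1-s_{\tau,\iota}\}.
$$
Here $s_{\tau,\iota}\in[0,1/2]$ is the smaller normalised slope at $\iota^{-1}\fP$ of
\eqref{eq-hecke}, for $\fp=\tau^{-1}\fP$. The Hodge polygon is obtained by setting all the
$s_{\tau,\iota}$ equal to $0$. Comparing the multiplicities of the slope $0$, we see that $M(f)$
is ordinary at $p$ if and only if $k(\fp)=0$ for all $\fp\mid p$.

The slopes $s_{\tau,\iota}$ may depend on $\tau$. For this reason we attach to $\fp$ the integer
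that is written $k(p)$ in \cite{suh}.

\subsection{Long orbits (Suh, Wang--Zhang)}

The weak inequality in the next lemma is due to Suh. The unconditional strict one is essentially
the main step of \cite{wz}. We include a short proof, which does not use (A).

\begin{sublemma}\label{lem-long}
We have $k(\fp)<k_f/2$ for all primes $\fp$ of degree $1$ outside a set of natural density $0$.

Consequently, let $\gamma\in\Gal(L/F)$ have an orbit $O$ of length $\ge k_f^\circ/2$ on
$\Hom(K_f^\circ,L)$. Then for $\fP\in P_\gamma$ outside a negligible set, we have
$\iota^\circ(b_{\fP\cap F})\notin\fP$ for all $\iota^\circ\in O$.
\end{sublemma}

\begin{proof}
If $\N\fp=p$ and $k(\fp)\ge k_f/2$, then $N_{K_f/\Q}(b_\fp/p)$ is an integer of absolute value at
most $4^{k_f}$. This number is the value at $\Frob_\fp$ of the class function
$$
\varphi\bigl((g_\iota)_\iota\bigr)=\prod_\iota\frac{(\Tr g_\iota)^2}{\det g_\iota}
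$$
on the Zariski closure of the image of $\Gal(\oQ/F)$ in the product of the $k_f$ representations.
Consider a connected component of this closure. Its projection to each factor contains a coset of
$SL_2$. So each $\Tr g_\iota$ vanishes somewhere on the component, but not identically. Since the
component is irreducible, the same holds for $\varphi$, which is therefore nonconstant on it. By
\cite[Prop.~5.12]{serre}, each fibre of $\varphi$ meets the Galois image in a closed set of Haar
measure $0$. Chebotarev's theorem gives the first assertion, and \eqref{eq-k} then gives the
second.
\end{proof}

\subsection{Partial Hasse invariants}

Assume (A). At a real place of $F$, complex conjugation on $A(\C)$ commutes with $K_f$ and
exchanges the two Hodge summands of $H_1(A(\C),\C)$. So each embedding of $K_f$ occurs once in
each summand, and $\Lie A$ is free of rank $1$ over $F\otimes K_f$. Writing
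$A_\tau=A\otimes_{F,\tau}L$, we get
$$
\Lie A_\tau=\bigoplus_\iota L\,\partial_{\tau,\iota},
$$
where $K_f$ acts on $\partial_{\tau,\iota}$ through $\iota$. Modulo almost every
$\fP\in P_\gamma$, these vectors form a basis with distinct eigencharacters. The $p$-th power map
is $p$-linear and commutes with endomorphisms. Hence
\begin{equation}\label{eq-hasse}
\partial_{\tau,\iota}^{\,p}\equiv h_{\tau,\iota}(\fP)\,\partial_{\tau,\gamma\iota}\pmod\fP
\end{equation}
for scalars $h_{\tau,\iota}(\fP)\in\cO_L/\fP$, the \emph{partial Hasse invariants}.

\begin{sublemma}\label{lem-hasse}
The following hold for almost all $\fP\in P_\gamma$, with $\fp=\tau^{-1}\fP$ and
$\wp=\iota^{-1}\fP$.
\begin{enumerate}
\item[(1)] We have $a_\fp\notin\wp$ if and only if $h_{\tau,\gamma^j\iota}(\fP)\ne0$ for all $j$.
\item[(2)] If $\fp$ and $\wp$ have coprime degrees, then $a_\fp\notin\wp$ if and only if
$h_{\tau,\iota}(\fP)\ne0$.
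\end{enumerate}
\end{sublemma}

\begin{proof}
Let $\pi$ be the Frobenius endomorphism of the reduction $A_\fp$, and let $\pi'=\N\fp/\pi$. By
\eqref{eq-hecke}, $a_\fp=\pi+\varepsilon(\fp)\pi'$. The differential of $\pi$ is zero. The
differential of the Verschiebung is the linearisation of the $p$-th power map $\phi$, so $\pi'$
acts on $\Lie A_\fp$ as $\phi^{\deg\fp}$. Thus $a_\fp\notin\wp$ if and only if $\phi$ is bijective
on the $\wp$-component $\Lambda$ of $\Lie A_\fp$. After extension of scalars to $\cO_L/\fP$, the
space $\Lambda$ is spanned by the $\partial_{\tau,\gamma^j\iota}$. This proves (1).

The module $\Lambda$ is free of rank $1$ over
$(\cO_F/\fp)\otimes_{\mathbb F_p}(\cO_{K_f}/\wp)$, and $\phi$ is semilinear for an automorphism
of this ring. In case (2) the ring is a field, so $\phi$ is either zero or bijective on $\Lambda$.
\end{proof}

Let $\Gamma_f$ be the group of pairs $(g,\theta)\in\Aut(F)\times\Aut(K_f)$ such that
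$a_{g\fp}=\theta(a_\fp)$ for almost all $\fp$. It acts on $\mathcal X$ by
$(\tau,\iota)\mapsto(\tau g,\iota\theta)$, and this commutes with the diagonal action of $G$.

\begin{sublemma}\label{lem-symmetry}
For almost all $\fP\in P_\gamma$, the set of $(\tau,\iota)$ with $h_{\tau,\iota}(\fP)\ne0$ is
stable under $\gamma$ and under $\Gamma_f$.
\end{sublemma}

\begin{proof}
Conjugation by $\gamma$ fixes $\fP$, carries $A_\tau$ to $A_{\gamma\tau}$, and carries the line of
$\partial_{\tau,\iota}$ to that of $\partial_{\gamma\tau,\gamma\iota}$. This gives the stability
under $\gamma$.

Let $(g,\theta)\in\Gamma_f$. The Tate modules of $A\otimes_{F,g}F$ and of $A$, with $K_f$ acting on
the latter through $\theta$, have the same Frobenius traces over $K_f\otimes\Q_\ell$. By
Faltings' theorem \cite{faltings}, there is an isogeny $\psi:A\otimes_{F,g}F\to A$ with
$\psi\circ a=\theta(a)\circ\psi$ for $a\in\cO_{K_f}$. Its differential sends
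$\partial_{\tau g,\iota\theta}$ to a nonzero multiple of $\partial_{\tau,\iota}$. The multiplier
is a unit at almost all $\fP$, and the differential commutes with $p$-th powers.
\end{proof}

\section{Main Theorem}\label{sec-main}

\subsection{Non CM case}

\begin{subtheorem}\label{thm-main}
Let $f$ be a Hilbert newform of parallel weight $2$ that is not of CM type and satisfies
\textup{(A)}. Let $L$ be as in \S\ref{sec-notation}, and let $\gamma\in G$.
\begin{enumerate}
\item[(1)] For every $(\tau,\iota)\in\mathcal X$, the set of $\fP\in P_\gamma$ with
$h_{\tau,\iota}(\fP)\ne0$ has mass at least $1/2$.

\item[(2)] If the $\gamma$-orbits of $\tau$ and $\iota$ have coprime lengths, then the set of
$\fP\in P_\gamma$ with $a_{\tau^{-1}\fP}\notin\iota^{-1}\fP$ has mass at least $1/2$.

\item[(3)] Let $\Gal(L/F)$ act on $\Hom(K_f^\circ,L)$. Let $\delta_1$ be the proportion of its
elements that have one orbit or two orbits of equal size, and $\delta_2$ the proportion that have
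two orbits of unequal size. Then the primes of $F$ of degree $1$ that are ordinary for $f$ form a
set of mass at least
$$
\delta_1+\tfrac12\delta_2.
$$
In particular, this set is abundant if $\delta_1+\delta_2>0$.

\item[(4)] Suppose that $\gamma$ fixes $F$ and has an orbit of length $\lambda\ge k_f^\circ/2$ on
$\Hom(K_f^\circ,L)$. Then an abundant set of the primes $\fp$ of $F$ below $P_\gamma$ satisfies
$$
k(\fp)\le\frac{k_f}2\Bigl(1-\frac\lambda{k_f^\circ}\Bigr).
$$

\item[(5)] Suppose that $\gamma$ acts trivially on $\Hom(K_f,L)$, and as a $d$-cycle or a
$(d-1)$-cycle on $\Hom(F,L)$. Then for an abundant set of $p$, there is a prime $\wp\mid p$ of
$K_f$ of degree $1$ such that $a_\fp\notin\wp$ for all $\fp\mid p$.

\item[(6)] Suppose that $\langle\gamma\rangle\times\Gamma_f$ is transitive on $\mathcal X$. Then
the set of $\fP\in P_\gamma$ such that $M(f)$ is ordinary at $p$ has mass at least $1/2$. In
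particular, $M(f)$ has an abundant set of ordinary primes.
\end{enumerate}
\end{subtheorem}

\begin{proof}
(1) Regard $L$ as an extension of $K_f$ through $\iota$, of degree $r$ say. A choice of basis
gives a $K_f$-algebra embedding
$$
j:L\longrightarrow M_r(K_f)\subseteq\End(B)\otimes\Q,\qquad B=A_\tau^{\,r}.
$$
The dimension of $B$ is $n=rk_f=[L:\Q]$. The module $\Lie B=\Lie A_\tau\otimes_{K_f}L$ is free of
rank $1$ over $L\otimes_\Q j(L)$. So it has an $L$-basis $(\partial_g)_{g\in G}$ such that $j(a)$
acts on $\partial_g$ as the scalar $g(a)$. Let $\partial=\partial_{\mathrm{id}}$, and let $\omega$
be the invariant form with $\omega(\partial_\gamma)=1$ and $\omega(\partial_g)=0$ for
$g\ne\gamma$.

We first show that $\omega$ is nondegenerate. Let $B'$ be the sum of the abelian subvarieties of
$B_{\oQ}$ on which $\omega$ vanishes. It is the largest such subvariety, and $B'\ne B$. As
$\omega$ is an eigenvector for $j(L)$, the subvariety $B'$ is stable under $j(L)\cap\End(B)$. The
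space $H_1(B(\C),\Q)$ has dimension $2$ over $j(L)$. If $B'\ne0$, then $H_1(B'(\C),\Q)$ is a line
in it. In that case $V_\ell B'$ is free of rank $1$ over $j(L)\otimes\Q_\ell$ inside
$V_\ell B=V_\ell A_\tau\otimes_{K_f}L$, and it is stable under an open subgroup of the Galois
group. The two-dimensional representations of $f$ would then be reducible on an open subgroup.
This is impossible, because $f$ is not of CM type. Hence $B'=0$.

Next we determine the set $S$ of Theorem \ref{thm-entry}. Let $\gamma'\in G$. As in
\eqref{eq-hasse}, $\partial^p$ is a multiple of $\partial_{\gamma'}$ modulo almost every
$\fP\in P_{\gamma'}$. Therefore $\omega(\partial^p)\not\equiv0$ if and only if $\gamma'=\gamma$
and $\partial^p\not\equiv0$. The diagonal action of $K_f$ on $\partial$ is through $\iota$, so
$$
\partial=(\alpha_1\partial_{\tau,\iota},\dots,\alpha_r\partial_{\tau,\iota})
$$
with $\alpha_i\in L$ not all zero. Thus $\partial^p\not\equiv0$ if and only if
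$h_{\tau,\iota}(\fP)\ne0$, for almost all $\fP$. Up to a finite set,
$$
S=\{\fP\in P_\gamma:h_{\tau,\iota}(\fP)\ne0\}.
$$
Theorem \ref{thm-entry} gives $\mass(S)\ge[L:\Q]/(2n)=1/2$.

\medskip
\noindent(2) Combine (1) with Lemma \ref{lem-hasse}(2).

\medskip
For (3) and (4), let $\tau$ be the inclusion of $F$ in $L$, and write $\fp=\fP\cap F$. Let
$\gamma\in\Gal(L/F)$. The orbit of $\tau$ has length $1$, so (2) applies to every $\iota$. Hence,
for every $\iota^\circ\in\Hom(K_f^\circ,L)$,
\begin{equation}\label{eq-half}
\mass\{\fP\in P_\gamma:\iota^\circ(b_\fp)\notin\fP\}\ge1/2.
\end{equation}

\medskip
\noindent(3) If $\gamma$ is counted by $\delta_1$, then Lemma \ref{lem-long} applies to each of
its orbits. So $k(\fp)=0$ outside a negligible subset of $P_\gamma$. If $\gamma$ is counted by
$\delta_2$, apply Lemma \ref{lem-long} to the longer orbit, and \eqref{eq-half} to one element of
the shorter orbit. The sets in \eqref{eq-k} are stable under $\gamma$, so $k(\fp)=0$ on a subset
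of $P_\gamma$ of mass at least $1/2$. Now add over $\gamma$. Passing from a set of primes of $F$
to its inverse image in $L$ multiplies the mass by $[L:F]$, and the bound follows.

\medskip
For (4) and (5) we use an averaging remark. Let $\Sigma_1,\dots,\Sigma_t\subseteq P_\gamma$ each
have mass at least $1/2$, and let $\Sigma$ be the set of primes that lie in at least $t/2$ of
them. Then
$$
\sum_{i=1}^t\mathbf 1_{\Sigma_i}\le\frac{t-1}2\,\mathbf 1_{P_\gamma}+t\,\mathbf 1_\Sigma,
$$
so \eqref{eq-cheb} gives $\mass(\Sigma)\ge1/(2t)>0$.

\medskip
\noindent(4) By Lemma \ref{lem-long}, the orbit of length $\lambda$ contributes nothing to
\eqref{eq-k} outside a negligible set. This suffices if $\lambda=k_f^\circ$. Otherwise, apply the
remark to the sets \eqref{eq-half} for the remaining $t=k_f^\circ-\lambda$ embeddings. On a set
of positive mass, at most $t/2$ of them contribute to \eqref{eq-k}. There
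$k(\fp)\le k_ft/(2k_f^\circ)$, as required.

\medskip
\noindent(5) The primes $p$ below $P_\gamma$ split completely in $K_f$, and (2) applies to every
pair $(\tau,\iota)$. If $\gamma$ is a $d$-cycle, there is only one $\fp$ above $p$, and we are
done. Otherwise there are two primes, $\fp_0$ of degree $1$ and $\fp_1=\tau^{-1}\fP$, with $\tau$
in the orbit of length $d-1$. By (2) and the remark, on a set of positive mass we have
$\iota(a_{\fp_1})\notin\fP$ for at least half of the $\iota$. By Lemma \ref{lem-long}, outside a
negligible set we have $\iota(a_{\fp_0})\notin\fP$ for more than half of the $\iota$. Some $\iota$
then has both properties, and we take $\wp=\iota^{-1}\fP$.

\medskip
\noindent(6) By Lemma \ref{lem-symmetry} and transitivity, for almost all $\fP\in P_\gamma$ the
partial Hasse invariants are all nonzero as soon as one of them is. By (1), this happens on a set
of mass at least $1/2$. For such $\fP$, Lemma \ref{lem-hasse}(1) gives $k(\fp)=0$ for all
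$\fp\mid p$. By \S\ref{sec-newton}, $M(f)$ is ordinary at $p$.
\end{proof}

Parts (a), (b) and (c) of the Theorem in the introduction follow from (3), (4) and (5),
respectively. For (d), take $L=F$ and $\gamma=g$. Then $\mathcal X$ is $(\Z/d)^2$, on which
$\gamma$ translates by $(1,1)$ and $(g,g^m)\in\Gamma_f$ translates by $(1,m)$. These vectors
generate $(\Z/d)^2$ when $m-1$ is prime to $d$, so (6) applies.

\subsection{CM case and the constant $1/2$}\label{sec-limit}

Forms of CM type have abundant sets of ordinary primes by \cite[\S4.2]{suh}. They also mark the
limit of our method. An elliptic curve over $\Q$ with complex multiplication is ordinary at
exactly half of the primes, so equality can hold in Theorem \ref{thm-entry}. Without complex
multiplication one expects mass $1$ in Theorem \ref{thm-main}(1), but our proof uses that
hypothesis only to check nondegeneracy.

Two subsets of $P_\gamma$ of mass $1/2$ can be disjoint. This is why we control one short orbit
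and not two. In particular, we do not prove Conjecture \ref{conj} when $F=\Q$ and $K_f^\circ$ is
Galois with group $(\Z/2)^3$, or for a general form with $F=K_f^\circ$ cyclic of degree $3$.

\section{Examples}\label{sec-examples}

In each example, $f$ is not of CM type and satisfies (A).

\subsection{$F=\Q$, symmetric groups}

Let $K_f^\circ$ have degree $k\ge3$ and Galois group $S_k$. The proportion of permutations with
one cycle is $1/k$, and the proportion with two is $\frac1k\sum_{i<k}\frac1i$. By Theorem
\ref{thm-main}(3), the ordinary primes of $M(f)$ have lower Dirichlet density at least
$$
\frac1k\Bigl(1+\frac12\sum_{i=1}^{k-1}\frac1i\Bigr).
$$
The geometry of numbers gives $\delta_1$, which is $1/k$ for odd $k$ and $1/k+2/k^2$ for even
$k$. For $k=3$ the bound $\delta_1+\delta_2/2$ is $7/12$, in place of $1/3$. For $k=4$ it is
$13/24$, in place of $3/8$.

\subsection{$F=\Q$, affine groups}

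Let $q\ge8$ be a prime power that is not prime. Let $K_f^\circ$ have degree $q$, with Galois
group acting as $\mathbb F_q\rtimes\mathbb F_q^\times$ acts on $\mathbb F_q$. No element has one
orbit or two equal orbits, so the criteria of \cite{suh} and \cite{wz} give no ordinary prime. A
generator of $\mathbb F_q^\times$ has orbits of lengths $1$ and $q-1$. Hence $M(f)$ has an
abundant set of ordinary primes.

\subsection{Cubic and quartic Frobenius fields}

If $k_f^\circ=3$, then $f$ has an abundant set of ordinary primes, except possibly when $F$
contains the Galois closure of $K_f^\circ$. The new case is that in which $F$ contains a
conjugate of $K_f^\circ$ but not the Galois closure; compare \cite[Th.~3]{fite}. If
$k_f^\circ=4$, the same conclusion holds except possibly when the image of $\Gal(\oQ/F)$ in $S_4$
is trivial or generated by one transposition.

\subsection{Cyclic ground fields}

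Let $F$ be cyclic of odd prime degree $d$, so that (A) is automatic. If $K_f=\Q$, then $M(f)$ is
ordinary at the split primes outside a set of density $0$, by Lemma \ref{lem-long}. It is also
ordinary at half or more of the inert primes, by Theorem \ref{thm-main}(6). Its ordinary primes
therefore have lower Dirichlet density at least $(d+1)/(2d)$, where the split primes alone give
$1/d$.

If instead $K_f=F$ is cubic, part (d) of the Theorem in the introduction applies when
$a_{g\fp}=a_\fp$ or $a_{g\fp}=g^{-1}(a_\fp)$. The forms over $\Q(\cos(2\pi/7))$ left open in
\cite[\S5.3]{suh} all have $K_f=F$. We have not determined which of them, if any, have such a
symmetry.

\end{document}
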